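\documentclass[prd,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Finite boosts, dispersion relations and composition laws in DSR to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify isotropic DSR kinematics to all orders of the Planck length, for any number of particles. We prove that a dispersion relation and a momentum composition law admit deformed Lorentz transformations if and only if one condition holds: when the particles move together, their total momentum moves with them. This exact condition reduces at first order to the two known golden rules. Every theory which satisfies it has finite boosts conjugate to the linear ones by a change of variables that preserves all the masses, a property previously assumed beyond first order. The complete invariant of a theory is the law by which masses add at rest. This law is always odd, and is otherwise free and independent of the dispersion relation. The results hold both for formal expansions and for convergent ones near zero momentum.
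\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Doubly special relativity (DSR) deforms the Lorentz transformations by an invariant length $\ell$, usually the Planck length \cite{AC,MS}. Exact finite boosts have long been known for particular models \cite{MS,BAK}. Jafari and Good \cite{JG} integrated a general one-particle boost generator to first order in $\ell$. They sorted the resulting dispersion relations into four types, the last of which is the undeformed relation with non-Lorentz boosts.

Beyond first order, the ingredients for one particle are available. The closure condition for the generators is known \cite{KN}, and so is the use of auxiliary momenta which transform linearly \cite{KLMS,MS,JV}. But a dispersion relation by itself does not distinguish a deformed symmetry from a broken one \cite{SMF}. The boosts must also preserve the conservation law of momenta, and this is the difficult part of the classification.

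Amelino-Camelia \cite{golden} found a necessary first order condition for this, the ``golden rule'', and conjectured that it is sufficient. Carmona, Cort\'es and Mercati \cite{CCM} showed that two conditions are needed at that order. Carmona, Cort\'es and Relancio \cite{CCR} reached second order by assuming that every relativistic kinematics comes from linearly transforming momenta through a change of basis and a change of variables. They state in their footnote 3 that they have no proof of this. Special families are known exactly, from Hopf algebras \cite{MR,GM} and from maximally symmetric momentum spaces \cite{geom}. To our knowledge, no general criterion or classification has been given beyond these cases.

We give both here. Theorem~\ref{T1} is a necessary and sufficient condition, exact in $\ell$, for a dispersion relation and a composition law to admit boosts. Theorem~\ref{T2} gives the form of all the finite boosts, proves the assumption of \cite{CCR}, and lists the inequivalent theories. The one-particle formulas which precede them are preparatory and rest on the known ideas just mentioned. The proofs of the theorems are in the Appendix.

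\section{Comoving particles in special relativity}

Let $V=\mathbb R^4$ be momentum space, with $p=(E,\bp)$, $y=\bp^2$ and $p^2=E^2-y$. Products, gradients and transposes on $V$ are taken with the Minkowski metric. The boost generators and their commutators are
\be\label{lin}
K_i=p_i\partial_E+E\partial_i,\qquad [K_i,K_j]=p_i\partial_j-p_j\partial_i .
\ee
They preserve $C(p)=p^2$, and the four-velocity of a particle points along $\nabla C$.

Take $r$ particles with four-momenta $q_1,\dots,q_r$ and total momentum $S=\sum_a q_a$. If all the four-velocities are parallel to a vector $k$, then $q_a=\lambda_ak$, and therefore
\be\label{SR}
k\wedge\nabla C(S)=0 .
\ee
These are the threshold configurations, and their total mass is $m_1+\dots+m_r$. In the next section we show that Eq.~(\ref{SR}) is exactly what a deformation has to preserve, and that the addition of masses is the only thing it can change invariantly.

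\section{DSR theories to all orders of the Planck length}

All functions below are real power series in the momenta. Every statement holds in two versions: with all series formal, and with all series convergent near zero. We write $O(d)$ for terms of degree at least $d$. In a momentum-valued series, degree $n+1$ corresponds to order $\ell^n$. \emph{Isotropic} means covariant under the ordinary rotations. Parity is not assumed.

\subsection{Boost generators and their closure}

The general isotropic generator which reduces to $K_i$ is
\be\label{gen}
N_i=A\,p_i\partial_E+B\,\partial_i+\Gamma\,p_ip_j\partial_j+D\,\epsilon_{ijk}p_j\partial_k ,
\ee
where $A,B,\Gamma,D$ are series in $(E,y)$ with $A(0)=1$, $B=E+O(2)$ and $D(0)=0$. On a scalar $f(E,y)$ it acts as
\be
N_if=p_i\,\cD f,\qquad \cD=A\,\partial_E+2(B+\Gamma y)\,\partial_y .
\ee
We have $[N_i,N_j]E=-2AD\,\epsilon_{ijk}p_k$, so the Lorentz algebra requires $D=0$. Then $[N_i,N_j]p_k=(\cD B-\Gamma B)(p_i\delta_{jk}-p_j\delta_{ik})$. Hence the algebra closes if and only if \cite{KN}
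\be\label{close}
D=0,\qquad \cD B=1+\Gamma B .
\ee
From now on, \emph{boosts} are generators which satisfy Eq.~(\ref{close}).

The infinitesimal transformations of \cite{JG} have $A=1+\ell\beta_0E$, $B=E+\ell\beta_1E^2+\ell\beta_2y$, $\Gamma=\ell\beta_3$ and $D=\ell\beta_4E$. For them Eq.~(\ref{close}) gives, as in \cite{CCM},
\be\label{close1}
\beta_4=0,\qquad \beta_3=\beta_0+2\beta_1+2\beta_2 .
\ee

\subsection{One differential equation for the finite boosts}

Since $\cD B=1$ on $B=0$, the equation $\cD h=-\Gamma h$ has a unique solution with $h=1$ on $B=0$. Put $P=h\,(B,\bp)$. By Eq.~(\ref{close}),
\be
N_iP_0=hp_i(\cD B-\Gamma B)=P_i,\qquad N_iP_j=hB\,\delta_{ij}=P_0\delta_{ij},
\ee
so $P$ transforms linearly. In the coordinates $P_0$ and $\mu=P^2$ we have $\cD=h\,\partial/\partial P_0$. If $\Gamma$ is written as a function of $(B,y)$, then $h$ obeys the ordinary differential equation
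\be\label{ode}
\frac{\partial h}{\partial P_0}=-\Gamma\Big(\frac{P_0}{h},\frac{P_0^2-\mu}{h^2}\Big),\qquad h(0,\mu)=1 .
\ee
The boost of rapidity $\xi$ is therefore
\be\label{finite}
\left\{\begin{array}{l}
B(E',y')=\Omega\,(B\cosh\xi+p_\parallel\sinh\xi),\\
p'_\parallel=\Omega\,(p_\parallel\cosh\xi+B\sinh\xi),\\
\bp'_\perp=\Omega\,\bp_\perp,
\end{array}\right.
\qquad
\Omega=\frac{h(P_0,\mu)}{h(P_0\cosh\xi+P_\parallel\sinh\xi,\mu)} .
\ee
This is exact in $\ell$ and $\xi$. In the convergent case it holds as long as the momentum stays in the domain of the coordinates.

\subsection{Dispersion relations and their families of boosts}\label{family}

A \emph{dispersion function} is an isotropic series $C=p^2+O(3)$, and the dispersion relation is $C=m^2$. The boosts (\ref{finite}) preserve $\mu=h^2(B^2-y)$. At first order,
\be
\mu=E^2-y+2\ell(\beta_1-\beta_3)E^3+2\ell(\beta_2+\beta_3)Ey ,
\ee
which is the relation of \cite{JG} once Eq.~(\ref{close1}) is imposed.

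Any other invariant dispersion function is $C=\mu f(\mu)$ with $f(0)=1$. Replacing $P$ by $\sqrt f\,P$ gives a map $P=U(p)=p+O(2)$ which linearizes the boosts and has $P^2=C$. We call it the \emph{linear basis}. It is unique. Indeed, a Lorentz covariant map has the form $P\mapsto f(P^2)P$, and if it preserves $P^2$ and $f(0)=1$, then $f=1$.

Conversely, every dispersion function has boosts. Taylor's formula gives
\be\label{morse}
C=p\cdot Wp=(W^{1/2}p)^2,\qquad W(p)=\int_0^1(1-t)\,\nabla\nabla C(tp)\,dt ,
\ee
where $W$ is symmetric and $W(0)=1$, so we may take $U=W^{1/2}p$.

Two choices of $U$ for the same $C$ differ by an isotropic map $p\mapsto\tilde p$ with $\tilde p^2=p^2$. Restrict this map to $\bp=\rho\,\mathbf n$, with $\mathbf n$ a fixed unit vector, and put $p_\pm=E\pm\rho$. Unique factorization in $\tilde p_+\tilde p_-=p_+p_-$ gives $\tilde p_\pm=e^{\pm\vartheta}p_\pm$, and the symmetry $\rho\to-\rho$ makes $\vartheta$ odd in $\rho$. Thus
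\be\label{chi}
\tilde p_\pm=e^{\pm\rho\,\chi(E,\rho^2)}\,p_\pm .
\ee
Every series $\chi$ defines such a map. So the boosts with a given dispersion function are in one-to-one correspondence with the series $\chi(E,y)$.

\subsection{Composition of momenta and the exact golden rule}

Fix $r\ge2$ and write $q=(q_1,\dots,q_r)\in V^r$. The $a$-th \emph{axis} is the subspace where all momenta except $q_a$ vanish. A \emph{composition law} is an isotropic series $S(q)\in V$ which equals $q_a$ on the $a$-th axis, for each $a$. It need not be commutative or associative.

As in \cite{CCM,CCR}, the boost of one particle may depend on the momenta of the others. A \emph{DSR kinematics} consists of $C$, $S$, one-particle boosts $N_i$ preserving $C$, and vector fields $\cN_i$ on $V^r$. The $\cN_i$ must equal the linear boosts up to $O(2)$, close on the Lorentz algebra with the ordinary rotations, and satisfy
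\be\label{RP}
\cN_i\,C(q_a)=0\quad(a=1,\dots,r),\qquad \cN_i\,S=(N_ip)\big|_{p=S} .
\ee
The last equation makes momentum conservation observer independent.

For nonzero real numbers $\lambda_a$, define the \emph{comoving configuration} $q(\lambda,k)$ by
\be\label{comove}
\nabla C(q_a)=2\lambda_a\Big(\frac{\partial S}{\partial q_a}\Big)^{T}k,\qquad a=1,\dots,r .
\ee
The implicit function theorem gives a unique series solution $q_a=\lambda_ak+O(2)$. The matrices in Eq.~(\ref{comove}) are those which relate the worldline of a particle to the interaction vertex in relative locality \cite{RL}. The equation says that the four-velocities, carried to the vertex, are all parallel to $k$. For ordinary addition it is the familiar equality of velocities at a threshold \cite{BTV}.

\begin{theorem}\label{T1}
Let $C$ be a dispersion function, $S$ a composition law, and $N_i$ any boosts preserving $C$. They can be completed to a DSR kinematics if and only if
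\be\label{rule}
G(\lambda,k)\equiv\tfrac12\,k\wedge\nabla C\big(S(q(\lambda,k))\big)=0\qquad\text{for all }\lambda,k .
\ee
For $r=2$, suppose that Eq.~(\ref{rule}) holds below order $\ell^n$. At order $\ell^n$ it is then a solvable system of exactly
\be\label{count}
n\Big\lfloor\frac{n+3}{2}\Big\rfloor=2,\ 4,\ 9,\ 12,\ \dots
\ee
independent linear equations for the order $\ell^n$ coefficients of $S$.
\end{theorem}

The boosts do not appear in Eq.~(\ref{rule}), so the test can be made on $C$ and $S$ alone.

Suppose that the first corrections are of order $\ell^n$. Write $C=p^2+c(p)+\dots$ and $S=\sum q_a+w(q)+\dots$, with $c$ of degree $n+2$ and $w$ of degree $n+1$. At this order the rule says that
\be\label{leading}
k\cdot w(\lambda_1k,\dots,\lambda_rk)+\frac12\Big[\Big(\sum_a\lambda_a\Big)^{n+1}-\sum_a\lambda_a^{n+1}\Big]c(k)
\ee
is a Lorentz invariant function of $k$ (Appendix~\ref{proof1}). For odd $n$ this means that it vanishes. For example, take $n=1$, $r=2$, $c=\ell(c_1E^3+c_2Ey)$ and
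\[
w=\ell\,\big(s_1E_1E_2+s_2\,\bq_1\cdot\bq_2,\ \ s_3E_1\bq_2+s_4E_2\bq_1+s_5\,\bq_1\times\bq_2\big).
\]
We obtain $c_1=-s_1$ and $c_2=s_3+s_4-s_2$. These are the two rules of \cite{CCM}, and their sum is the rule of \cite{golden}.

\subsection{Finite boosts of several particles and the classification}

We call two kinematics \emph{equivalent} if they are related by the following operations, of which the first two are those of \cite{CCR}.
\begin{itemize}
\item A \emph{change of basis} is an isotropic map $p\mapsto p+O(2)$, applied to every momentum including the total one.
\item A \emph{change of variables} is an isotropic map $F(q)=q+O(2)$ of $V^r$ which preserves each $C(q_a)$ and is the identity on the axes. It transports the $\cN_i$ and replaces $S$ by $S\circ F^{-1}$.
\item A \emph{relabelling} of the mass shells replaces $C$ by $Cf(C)$, with $f(0)=1$.
\end{itemize}

A particle at rest has a signed mass $m=E+O(2)$, defined by $m^2=C(E,\mathbf 0)$. By isotropy, particles at rest have a total momentum at rest. Its signed mass defines the \emph{mass law} $M(m_1,\dots,m_r)$, which equals $m_a$ when the other masses vanish.

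Suppose that $M$ is odd, $M(-m)=-M(m)$. Expand it with symmetric coefficients $t$, and define a Lorentz covariant composition law $S_M$ by
\be\label{SM}
\begin{split}
M(m)&=\sum_{j\ge0}\ \sum_{a_0,\dots,a_{2j}}t_{a_0\dots a_{2j}}\,m_{a_0}m_{a_1}\cdots m_{a_{2j}},\\
S_M(Q)&=\sum_{j\ge0}\ \sum_{a_0,\dots,a_{2j}}t_{a_0\dots a_{2j}}\,Q_{a_0}\,(Q_{a_1}\cdot Q_{a_2})\cdots(Q_{a_{2j-1}}\cdot Q_{a_{2j}}).
\end{split}
\ee
For $C=p^2$ the mass law of $S_M$ is $M$. The series $S_M$ converges near zero if $M$ does, because $|Q_a\cdot Q_b|$ is at most the product of the Euclidean norms.

\begin{theorem}\label{T2}
(a) The mass law of every DSR kinematics is odd. There is a map $Q=\Phi(q)$, consisting of the change to the linear basis $U$ followed by a change of variables, such that
\be\label{normal}
C(q_a)=Q_a^2,\qquad S(q)=U^{-1}\big(S_M(Q)\big),
\ee
and the finite transformations are
\be\label{finiteR}
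q'=\Phi^{-1}(\Lambda Q_1,\dots,\Lambda Q_r),
\ee
where $\Lambda$ is an ordinary Lorentz matrix.

(b) There is a unique relabelling for which $M(m,\dots,m)=rm$. Two kinematics are equivalent if and only if their mass laws, so normalized, are equal. Every odd mass law occurs, with any prescribed $C$ and any boosts $N_i$ preserving it.

(c) For two particles, the classes are in one-to-one correspondence with the even series $\psi$ in
\be\label{psi}
M=m_1+m_2+m_1m_2(m_1-m_2)\,\psi(m_1,m_2).
\ee
There are thus $n-1$ invariants at each even order $\ell^n$, $n\ge2$, and none at odd orders. If $S$ is associative, then $\psi=0$.
\end{theorem}

Part (a) contains the assumption of \cite{CCR}. The equivalence used here is a mathematical one. It mixes the momenta of different particles, so equivalent theories can make different predictions once the physical momenta have been chosen.

\section{The four types in exact form}

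\subsection{Magueijo--Smolin and Amelino-Camelia theories}

For $\Gamma=-\ell$, Eq.~(\ref{ode}) gives $h=1+\ell P_0=1/(1-\ell B)$. Hence
\be
\Omega^{-1}=1+\ell B(\cosh\xi-1)+\ell p_\parallel\sinh\xi,\qquad \mu=\frac{B^2-y}{(1-\ell B)^2} .
\ee
The choice $B=E$, $A=1-\ell E$ gives the boosts of \cite{MS}. The choice $B=(1-e^{-2\ell E})/(2\ell)+\ell y/2$, $A=1$ gives those of \cite{BAK}.

Addition of the linear momenta \cite{JV} and the $\kappa$-Poincar\'e law \cite{MR,GM} are both associative, so both have $\psi=0$. For $\kappa$-Poincar\'e this agrees with the formal twist to the undeformed algebra found by Young and Zegers \cite{YZ}.

\subsection{Cubic dispersion relation}

Take $\Gamma=0$, $B=E\sqrt{1-2\alpha\ell E}$ and $A=(dB/dE)^{-1}$. Then Eq.~(\ref{close}) holds, $\Omega=1$, and $C=E^2-y-2\alpha\ell E^3$ exactly. By Eq.~(\ref{leading}), a compatible composition law must have $s_1=2\alpha$, so energies cannot be additive if $\alpha\neq0$.

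\subsection{Undeformed dispersion relation}

All boosts with $C=p^2$ are obtained by using Eq.~(\ref{chi}) as the map $U$. The choice $\chi=-b\ell$ gives $\beta_0=\beta_1=\beta_3=b$ and $\beta_2=-b$, which is the whole first order family allowed by Eq.~(\ref{close1}). The examples of the third and fourth types in \cite{JG} have $\beta_2=\beta_3=0$ and $\beta_0+2\beta_1\ne0$. They compose correctly along one axis, but do not close on the Lorentz algebra.

Theorem~\ref{T1} characterizes this type: \emph{ordinary addition of momenta is compatible with the relativity principle if and only if $C$ is a function of $p^2$}. If $C$ is not such a function, relabel it so that its first correction $c$ is not Lorentz invariant. Then Eq.~(\ref{leading}) with $w=0$ is not invariant either. If $C=p^2$, the rule is Eq.~(\ref{SR}). In that case each of the nonlinear boosts in the family (\ref{chi}) extends to $r$ particles in a way which preserves ordinary momentum conservation exactly.

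The same dispersion relation also allows theories which are not equivalent to special relativity. The covariant law
\be
S=q_1+q_2+\gamma\ell^2(q_1\cdot q_2)(q_1-q_2)
\ee
has $\psi=\gamma\ell^2$. Covariant laws of this order were studied in \cite{CCR,IMS}. By Theorem~\ref{T2}, $\gamma$ is the only invariant of any two-particle kinematics below order $\ell^4$.

\section{Consequences for observations}

Consider a convergent two-particle kinematics, with positive energies, masses $m_a\ge0$, and momenta in a small enough neighborhood of zero. By Eqs.~(\ref{SM}) and (\ref{normal}), $C(S)$ is a series in $m_1^2$, $m_2^2$ and $x=Q_1\cdot Q_2$ which begins with $m_1^2+m_2^2+2x$. It therefore increases with $x$. Since $x\ge m_1m_2$,
\be
C(S)\ge M(m_1,m_2)^2 ,
\ee
with equality when $Q_1$ and $Q_2$ are parallel. The mass law is thus the exact threshold mass. A decay into the two particles requires a parent mass of at least $M(m_1,m_2)$, whatever the energy within this neighborhood. In particular, a photon cannot decay into a massive pair. Since $M$ is odd, the threshold mass has no correction of odd order in $\ell$. Threshold energies in a collision can still have such corrections, because they involve the composition of the incoming momenta.

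For $C=p^2$ the group velocity of photons is exactly one. The conclusion of \cite{JG}, that a special relativistic dispersion relation does not exclude DSR, therefore holds to all orders. Moreover, by Theorem~\ref{T2}(b), even complete knowledge of the dispersion relation and of the one-particle boosts leaves the class of the theory undetermined. Arrival times also depend on how translations are implemented \cite{FLRW}, which we do not treat.

\section{Conclusion}

The first order golden rules are the lowest terms of one exact condition, Eq.~(\ref{rule}), which is necessary and sufficient for the relativity principle. When it holds, the finite boosts have the form (\ref{finiteR}), and the theory is fixed up to equivalence by an odd law of mass addition. Each of the four types of dispersion relation occurs in every class.

Our results assume isotropy and a power series expansion about zero momentum. They do not describe the global structure of momentum space at the Planck scale, where further invariants may exist.

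\appendix

\section{Proofs}

\subsection{Invariance and necessity of the rule}\label{nec}

Equation~(\ref{comove}) is the following equality of one-forms at the point $q$:
\be\label{forms}
k\cdot dS=\sum_a\frac{dC(q_a)}{2\lambda_a} .
\ee
A change of variables only rewrites the functions $S$ and $C(q_a)$ in new coordinates, so it leaves $G(\lambda,k)$ unchanged. Under a change of basis with Jacobian $J$ at the total momentum, Eq.~(\ref{forms}) holds with $k'=(J^T)^{-1}k$, and $\nabla C(S)$ is multiplied by the same matrix. Since $k'=k+O(2)$, the vanishing of $G$ to any given order does not depend on the basis.

Both operations also preserve $M$. For a change of basis this is immediate from the definition. A change of variables maps rest configurations to rest configurations, by isotropy. It preserves each $m_a^2$ and is the identity to first order, so it preserves each $m_a$.

From now on we use the linear basis. There $C=p^2$ and $G=k\wedge S(q(\lambda,k))$. With $u=(1,\mathbf 0)$, the mass law is given by $S(m_1u,\dots,m_ru)=M(m)u$.

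Suppose that a DSR kinematics exists. Contract Eq.~(\ref{forms}) with the vector field which represents $X\in\mathfrak{so}(1,3)$. By Eq.~(\ref{RP}) and isotropy, the right side gives zero and the left side gives $k\cdot XS$. This vanishes for all $X$, so $k\wedge S=0$. The rule is therefore necessary. In particular, every $S_M$ satisfies it.

\subsection{Two lemmas}

For a homogeneous polynomial map $w:V^r\to V$ of degree $d\ge2$, put
\be
\varphi_w(\lambda,k)=k\cdot w(\lambda k),\qquad \lambda k=(\lambda_1k,\dots,\lambda_rk).
\ee

\begin{lemma}\label{L1}
If two composition laws satisfy $S-\tilde S=w+O(d+1)$, then
\[
G-\tilde G=k\wedge\nabla_k\varphi_w+O(d+2).
\]
\end{lemma}

\begin{proof}
The comoving configurations solve $q_a=\lambda_a(\partial_aS(q))^Tk$ and $\tilde q_a=\lambda_a(\partial_a\tilde S(\tilde q))^Tk$, where $\partial_a=\partial/\partial q_a$. Subtract these equations. The term $(\partial_a\tilde S(q)-\partial_a\tilde S(\tilde q))^Tk$ has higher degree than $q-\tilde q$, so
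\[
q_a-\tilde q_a=\lambda_a\big(\partial_aw(\lambda k)\big)^Tk+O(d+1).
\]
The linear part of $\tilde S$ is the sum of the momenta. Hence
\[
S(q)-\tilde S(\tilde q)=w(\lambda k)+\sum_a\lambda_a\big(\partial_aw(\lambda k)\big)^Tk+O(d+1)=\nabla_k\varphi_w+O(d+1).\qedhere
\]
\end{proof}

The components of $k\wedge\nabla_k$ are the Lorentz generators. So $k\wedge\nabla_k\varphi_w=0$ means that $\varphi_w$ is invariant, that is,
\be\label{inv}
\varphi_w=0\quad(d\text{ even}),\qquad \varphi_w=\varphi_w(\lambda,u)\,(k^2)^{(d+1)/2}\quad(d\text{ odd}).
\ee

Below, $H$ is either the rotation group or the connected Lorentz group.

\begin{lemma}\label{L2}
Suppose that $w$ is $H$-covariant, vanishes on the axes, and has $\varphi_w=0$. Then $w=\sum_a\omega_a(q)\,q_a$, where $\omega_a$ is an $H$-covariant homogeneous polynomial of degree $d-1$, takes values in $\mathfrak{so}(1,3)$, and vanishes on the $a$-th axis.
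\end{lemma}

\begin{proof}
The hypotheses hold separately for each part of $w$ of fixed degree in every $q_a$. We may thus assume that $w$ is such a part. It involves at least two particles. Polarization gives an $H$-invariant multilinear form $T(z_0,\dots,z_d)$ and labels $a(1),\dots,a(d)$ with
\[
z_0\cdot w(q)=T(z_0,q_{a(1)},\dots,q_{a(d)}).
\]
The condition $\varphi_w=0$ says that $T(k,\dots,k)=0$. The total symmetrization of $T$ therefore vanishes, and
\[
T=\frac1{(d+1)!}\sum_\sigma(1-\sigma)T ,
\]
where $\sigma$ runs over the permutations of the slots.

The transpositions $\tau_j=(0\,j)$ generate all permutations, and $1-\tau_j\sigma=(1-\tau_j)\sigma+(1-\sigma)$. By induction on word length, $T=\sum_{j=1}^d(1-\tau_j)T_j$, where each $T_j$ is a linear combination of permutations of $T$ and so is $H$-invariant.

The form $(1-\tau_j)T_j$ is antisymmetric in $z_0$ and $z_j$. With $z_i=q_{a(i)}$ in the other slots, it equals $z_0\cdot\omega^{(j)}(q)z_j$ for some $\omega^{(j)}(q)\in\mathfrak{so}(1,3)$. One of those slots belongs to a particle other than $a(j)$, so $\omega^{(j)}$ vanishes on the axis of $a(j)$. Take $\omega_a=\sum_{a(j)=a}\omega^{(j)}$.
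\end{proof}

\subsection{Normal form of the composition law}

\begin{proposition}\label{P}
Let $S$ be an $H$-covariant composition law with $G=0$. Then $M$ is odd, and $S=S_M\circ F$ for an $H$-covariant change of variables $F$.
\end{proposition}

\begin{proof}[Proof for formal series]
Let $\bar M$ be the odd part of $M$. We construct $H$-covariant changes of variables $F_d$ such that
\be\label{step}
S^{(d)}\equiv S\circ F_d^{-1}=S_{\bar M}+w+O(d+1),
\ee
with $w$ homogeneous of degree $d$. For $d=2$ take the identity.

Suppose that $F_d$ has been found. The law $S^{(d)}$ satisfies the rule and has mass law $M$, by Appendix~\ref{nec}. The law $S_{\bar M}$ also satisfies the rule. By Lemma~\ref{L1}, Eq.~(\ref{inv}) holds. If $d$ is even, this gives $\varphi_w=0$. If $d$ is odd, then $\varphi_w(\lambda,u)=u\cdot w(\lambda u)$ is the degree $d$ part of $M(\lambda)-\bar M(\lambda)$. This is zero, so again $\varphi_w=0$.

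Both laws are $H$-covariant and they agree on the axes, so Lemma~\ref{L2} applies to $w$. The map $R_d:q_a\mapsto e^{\omega_a(q)}q_a$ preserves each $q_a^2$ exactly and is the identity on the axes. It is thus an $H$-covariant change of variables, and
\[
S_{\bar M}\circ R_d=S_{\bar M}+w+O(d+1).
\]
Hence $F_{d+1}=R_d\circ F_d$ satisfies Eq.~(\ref{step}) in the next degree.

Since $R_d(q)=q+O(d)$, the $F_d$ have a formal limit $F$, and $S=S_{\bar M}\circ F$. Changes of variables preserve the mass law, so $M=\bar M$.
\end{proof}

For convergence we use the equivariant form of Artin's approximation theorem \cite{Artin}, due to Bierstone and Milman \cite{BM}:
\begin{quote}
Let a compact Lie group act linearly on finite-dimensional real vector spaces, and let $\mathcal F(x,z)$ be a convergent equivariant series. If $\mathcal F(x,z(x))=0$ has an equivariant formal solution with $z(0)=0$, then it has an equivariant convergent solution with $z(0)=0$.
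\end{quote}

\begin{proof}[Proof for convergent series]
If $S$ converges, so do $M$ and $S_M$. The formal map constructed above multiplies each $q_a$ by a Lorentz matrix which is $H$-covariant and equals $1$ on the $a$-th axis. Let $\omega_a$ now denote the logarithm of this matrix. Then $\omega_a=\sum_{b\ne a}\Theta_{ab}(q)q_b$, where
\[
\Theta_{ab}(q)=\int_0^1(\partial_b\omega_a)(tq_1,\dots,q_a,\dots,tq_r)\,dt
\]
and every argument except $q_a$ is scaled. The series $\Theta_{ab}$ take values in $\mathrm{Hom}(V,\mathfrak{so}(1,3))$. They are an $H$-covariant formal solution of the convergent covariant equation
\be\label{artin}
S_M(Q)=S(q),\qquad Q_a=\exp\Big(\sum_{b\ne a}\Theta_{ab}\,q_b\Big)q_a .
\ee
Conversely, any covariant solution of Eq.~(\ref{artin}) defines a change of variables. If $H$ is the rotation group, the quoted theorem with $z=\Theta-\Theta(0)$ gives a convergent one.

If $H$ is the Lorentz group, complexify all the series and restrict the momenta to the real subspace where $E$ is imaginary and $\bp$ is real. This restriction determines the series and does not affect convergence. Lorentz covariance is equivalent to $SO(4)$ covariance of the restriction, since the two Lie algebras have the same complexification. Reality of the original series is equivalent to covariance under complex conjugation, which acts on the subspace as $E\to-E$. Conjugation and $SO(4)$ generate a compact group, isomorphic to $O(4)$, which acts real-linearly on the momenta and on the complexified values. The quoted theorem applies to this group and gives a real, convergent, Lorentz covariant solution.
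\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{proof1}

Necessity was shown in Appendix~\ref{nec}. For sufficiency, apply Proposition~\ref{P} with the rotation group, and let $\cN_i$ be the linear boosts in the coordinates $Q=F(q)$. Since $F$ is isotropic, they close with the ordinary rotations. They preserve $q_a^2=Q_a^2$, and $S=S_M(Q)$ transforms as a four-vector. This is Eq.~(\ref{RP}).

For the count, note that order $\ell^n$ in $G$ is degree $n+2$. If the rule holds below this order, the steps $d=2,\dots,n$ of the induction can be carried out. The degree $n+2$ part of $G$ then lies in the image of the linear map $L:w\mapsto k\wedge\nabla_k\varphi_w$, defined on isotropic $w$ of degree $n+1$ which vanish on the axes. By Lemma~\ref{L1}, adding $w$ to $S$ shifts this part by $Lw$. The equations are therefore solvable, and their number is the rank of $L$.

For $r=2$ we have
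\[
\varphi_w=\sum_{i=1}^n\lambda_1^i\lambda_2^{n+1-i}\varphi_i(k).
\]
By polarization, the $\varphi_i$ can be arbitrary isotropic homogeneous polynomials of degree $n+2$. These form a space of dimension $\lfloor n/2\rfloor+2$. The Lorentz invariant ones form a subspace of dimension one for even $n$ and zero for odd $n$. The rank is thus $n\lfloor(n+3)/2\rfloor$. \qed

To obtain Eq.~(\ref{leading}), use the basis of Eq.~(\ref{morse}). It has the form $p+v(p)+\dots$, with $v$ of degree $n+1$ and $2p\cdot v=c$. In this basis the first correction to the composition law is $w+v(\sum q_a)-\sum v(q_a)$. Its function $\varphi$ is the expression (\ref{leading}), and Lemma~\ref{L1} applies with $\tilde S=\sum q_a$.

\subsection{Proof of Theorem~\ref{T2}}

We use the linearization theorem of Hermann for formal series, and of Guillemin--Sternberg and Kushnirenko for convergent ones \cite{lin}. It states that a semisimple Lie algebra of vector fields vanishing at the origin is carried to its linear part by a coordinate change tangent to the identity. Such a change need not preserve the masses or the axes, so it has to be corrected.

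\emph{(a)} Let $Z=q+O(2)$ be linearizing coordinates for the $\cN_i$ and the rotations. In the identity $q_a\cdot\cN_iq_a=0$, the terms linear in $q_a$ show that $\cN_iq_a=0$ when $q_a=0$. So the subspace $q_a=0$ is invariant. In the new coordinates it is a graph $Z_a=g_a((Z_b)_{b\ne a})$ with $g_a=O(2)$. Invariance of the graph means that $g_a$ is Lorentz covariant. Replace each $Z_a$ by $Z_a-g_a$. The coordinates still transform linearly, and now $Z_a=0$ is the same subspace as $q_a=0$.

As a function of $Z$, the scalar $q_a^2=Z_a^2+O(3)$ is Lorentz invariant and vanishes to second order on $Z_a=0$. Apply Eq.~(\ref{morse}) to it in the variable $Z_a$, with the other variables as parameters. This gives a covariant symmetric matrix $W_a(Z)$ with $W_a(0)=1$. The vectors $Y_a=W_a^{1/2}Z_a$ transform linearly and satisfy $Y_a^2=q_a^2$.

On the $a$-th axis, $Y_b=0$ for $b\ne a$. The axis is invariant and $q_a=S$ on it, so $q_a$ transforms linearly there. Thus $Y_a$ restricts to a covariant function of $q_a$ which preserves $q_a^2$. By the uniqueness in Sec.~\ref{family}, $Y_a=q_a$ on the axis. Hence $q\mapsto Y$ is a change of variables.

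In the variables $Y$, the law $S$ is Lorentz covariant and satisfies the rule. Proposition~\ref{P}, with $H$ the Lorentz group, shows that $M$ is odd and gives $S=S_M(Q)$ with $Q$ a covariant function of $Y$. So $Q$ also transforms linearly. This proves Eqs.~(\ref{normal}) and (\ref{finiteR}).

\emph{(b)} A relabelling replaces each signed mass $m$ by $g(m)=m\sqrt{f(m^2)}$, which is an arbitrary odd series with $g'(0)=1$. Put $R(m)=M(m,\dots,m)=rm+O(3)$. Since $r>1$, the equation $g(R(m))=rg(m)$ determines a unique series $g=m+O(2)$ degree by degree. It converges if $R$ does, by the theorem of Koenigs \cite{Milnor}. It is odd, because $-g(-m)$ is also a solution. This gives the unique normalization.

Changes of basis and of variables preserve $M$, so the normalized mass law is an invariant. By (a), two kinematics with the same normalized mass law have the same normal form. Finally, given an odd $M$ and the linear basis $U$ of a pair $C,N_i$, take $Q_a=U(q_a)$ in Eqs.~(\ref{normal}) and (\ref{finiteR}). This defines a kinematics with those data.

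\emph{(c)} For normalized $M$, the odd series $M-m_1-m_2$ vanishes on $m_1=0$, $m_2=0$ and $m_1=m_2$. This is equivalent to Eq.~(\ref{psi}) with $\psi$ even. The order $\ell^n$ part of $\psi$ has degree $n-2$, and so has $n-1$ coefficients.

If $S$ is associative, so is $M$. Let $\partial_2$ be the derivative in the second argument and put $\theta(m)=\partial_2M(m,0)$. Differentiating $M(M(m_1,m_2),m_3)=M(m_1,M(m_2,m_3))$ at $m_3=0$ gives
\[
\theta\big(M(m_1,m_2)\big)=\partial_2M(m_1,m_2)\,\theta(m_2).
\]
Hence $g(m)=\int_0^m dm'/\theta(m')$ satisfies $g(M)=g(m_1)+g(m_2)$. Setting $m_1=m_2$ shows that $g$ is the normalizing series of (b). Therefore $\psi=0$. \qed

\end{document}
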